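\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Siegel's lemma for systems of equations beyond Minkowski's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trace}{tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\maketitle

\begin{abstract}
We show that for every fixed number of equations the bound which Minkowski's convex body theorem gives in Siegel's lemma is not asymptotically sharp as the number of unknowns grows. The same argument shows that the Gaussian lower bound in the planar version of Erd\H{o}s' distinct subset sums problem is not sharp.
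\end{abstract}

\section{Introduction}\label{sec:intro}

In 1929 C.\,L.\,Siegel \cite{siegel} showed by the pigeonhole principle that a homogeneous linear system with integer coefficients and more unknowns than equations has a small integer solution. Let $A\in\Z^{m\times n}$ be a matrix of rank $m<n$ with columns $a_1,\ldots,a_n$. We write $\|\cdot\|$ for the largest absolute value of the entries of a vector or a matrix, and $|\cdot|$ for the Euclidean norm.

\begin{definition}
The \emph{minimum} $\mu(A)$ is the least value of $\|x\|$ over all nonzero $x\in\Z^n$ with $Ax=0$.
\end{definition}

The standard modern form of Siegel's lemma is due to E.\,Bombieri and J.\,Vaaler \cite{bombieri_vaaler}. It states that
\begin{equation}\label{eq:BV}
  \mu(A)^{n-m}\leq D^{-1}\sqrt{\det AA^\top}\leq n^{m/2}\|A\|^m,
\end{equation}
where $D$ is the greatest common divisor of the $m\times m$ minors of $A$. One obtains \eqref{eq:BV} by applying Minkowski's theorem to the section of a cube by $\ker A$, and using Vaaler's theorem \cite{vaaler} that every central section of the unit cube has volume at least $1$.

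For large $n$ the sections that matter for the bound in terms of $\|A\|$ have volume close to the Gaussian value $(6/\pi)^{m/2}$. So the best that Minkowski's theorem can give for fixed $m$ is
\begin{equation}\label{eq:Minkowski}
  \mu(A)^{n-m}\leq(1+o(1))\Big(\frac{\pi n}6\Big)^{m/2}\|A\|^m.
\end{equation}
For $m=1$ this was proved in a non-asymptotic form by I.\,Aliev \cite{aliev}. We refer to \cite{schinzel}, \cite{aliev_henk} for the problem of finding the optimal constant and for its relation to lattice packings.

\begin{definition}
Vectors $a_1,\ldots,a_n\in\Z^m$ have \emph{distinct subset sums} if the $2^n$ sums $\sum_{k\in K}a_k$, $K\subseteq\{1,\ldots,n\}$, are all different.
\end{definition}

For the columns of $A$ this means that $\mu(A)\geq2$. P.\,Erd\H{o}s \cite{erdos} asked how small the largest of $n$ positive integers with distinct subset sums can be. Here the Gaussian approximation gives the lower bound
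\begin{equation}\label{eq:DFX}
  \big(\sqrt{2/\pi}-o(1)\big)\,2^n/\sqrt n,
\end{equation}
found in unpublished work of N.\,Elkies and A.\,Gleason and proved in print by Q.\,Dubroff, J.\,Fox and M.\,W.\,Xu \cite{DFX}; see also \cite{steinerberger}, \cite{costa_della_fiore}. The problem for vectors was studied by S.\,Costa, M.\,Dalai and S.\,Della Fiore \cite{CDD}, and lower bounds of Gaussian type in every dimension were recently given by Z.\,Gu \cite{gu}.

Each of these estimates says that a certain packing has density at most $1$. The estimate is asymptotically sharp only if the packing can be almost a tiling. We prove that this cannot happen in Siegel's lemma, whatever the number of equations, nor in the planar subset sums problem.

Section \ref{sec:results} contains the statements. In Sections \ref{sec:Siegel} and \ref{sec:plane} we derive the two applications from Theorem \ref{t:main}. Sections \ref{sec:holes} and \ref{sec:digits} prepare the proof of that theorem, which is completed in Section \ref{sec:proof}. In Section \ref{sec:limits} we say what the method leaves open.

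\section{Matrices of small coherence}\label{sec:results}

\begin{definition}
The \emph{coherence} of $A$ is
\[\lambda(A)=\max_{1\leq k\leq n}a_k^\top(AA^\top)^{-1}a_k.\]
\end{definition}

The $k$-th number under the maximum is the squared length of the projection of the $k$-th coordinate vector onto the row space of $A$. These numbers add up to $m$. Thus $\lambda(A)$ depends only on the row space, and $\lambda(A)\geq m/n$.

The Gaussian bound takes the following form. Its proof, given in Section \ref{sec:patterns}, follows the idea of \cite{DFX}.

\begin{proposition}\label{prop:Gauss}
Let $m$ be fixed and let $q$ be an integer, $2\leq q\leq\mu(A)$. Then, as $\lambda(A)\to0$, we have uniformly in $n$ and $q$
\[\sqrt{\det AA^\top}\geq(1-o(1))\,q^n\Big(\frac6{\pi(q^2-1)}\Big)^{m/2}.\]
\end{proposition}

Our main result is that this bound is not approached.

\begin{theorem}\label{t:main}
For every $m$ there is $\delta>0$ with the following property. Let $q$ be an integer, $2\leq q\leq\mu(A)$, and let $\lambda(A)\leq\delta$. Suppose that
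\begin{equation}\label{eq:condition}
  q\geq3\qquad\text{or}\qquad\lambda(A)\leq\frac5{2n}\,.
\end{equation}
Then
\[\sqrt{\det AA^\top}\geq(1+\delta)\,q^n\Big(\frac6{\pi(q^2-1)}\Big)^{m/2}.\]
\end{theorem}

The constant $\delta$ depends neither on $n$ nor on $q$. Condition \eqref{eq:condition} disappears in both applications.

\begin{theorem}\label{t:Siegel}
For every $m$ there are $\delta>0$ and $n_0$ such that the following holds for each $A\in\Z^{m\times n}$ of rank $m$.

\textup{(i)} If $\lambda(A)\leq\delta$, then
\[\mu(A)^{n-m}\leq(1-\delta)\Big(\frac\pi6\Big)^{m/2}D^{-1}\sqrt{\det AA^\top}.\]

\textup{(ii)} If $n\geq n_0$, then
\[\mu(A)^{n-m}\leq(1-\delta)\Big(\frac{\pi n}6\Big)^{m/2}\|A\|^m.\]
\end{theorem}

\begin{theorem}\label{t:plane}
There are absolute constants $\delta>0$ and $n_0$ such that, whenever $n\geq n_0$ and $a_1,\ldots,a_n\in\Z^2\cap[0,M]^2$ have distinct subset sums, we have
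\[M^2\geq(1+\delta)\,\frac{2\sqrt3}\pi\cdot\frac{2^n}n\,.\]
\end{theorem}

The constant $2\sqrt3/\pi$ is what Proposition \ref{prop:Gauss} gives when combined with the best possible upper bound for $\det AA^\top$.

The closest work is the very recent preprint \cite{barrier}, devoted to going beyond \eqref{eq:DFX} for sets of numbers. Our proof covers $m=1$ and does not use \cite{barrier}, but we claim novelty only for $m\geq2$.

\paragraph{Idea of the proof.}

Suppose that Proposition \ref{prop:Gauss} is almost an equality. Then the sums $\sum u_ka_k$, where each `digit' $u_k$ takes $q$ consecutive values, occupy almost all the available points near their mean. At a small normalised distance $b$ from the mean, the `holes' have density about $b^2/2$. (For $m=1$ this picture appears in \cite{steinerberger}.) We look at short arithmetic progressions in the direction of a column $a_k$. On the one hand, the Gaussian shape forces `holes' at two points of such a progression to be only boundedly correlated. Hence a progression with about $b^{-2}$ terms meets a `hole' with probability bounded away from zero. On the other hand, an approximate form of Keller's theorem on cube tilings shows that many `digits' stay almost constant along the progression. Varying those `digits' moves the whole progression to distance $b$ without creating `holes'.

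\section{Application to Siegel's lemma}\label{sec:Siegel}

\begin{proof}[Proof of Theorem \ref{t:Siegel}]
(i) Replace the rows of $A$ by a basis of the lattice of integer points in the row space. This preserves $\mu(A)$ and $\lambda(A)$ and divides $\sqrt{\det AA^\top}$ by $D$. So we may assume that $D=1$. Put $q=\mu(A)$.

If $q\geq3$, the assertion follows from Theorem \ref{t:main}, since $q^2-1<q^2$. If $q=2$, Proposition \ref{prop:Gauss} gives
\[\sqrt{\det AA^\top}\geq(1-o(1))\,2^{n-m}(8/\pi)^{m/2},\]
which is more than we need. Finally, let $q=1$. The matrix $A$ has a nonzero integer $m\times m$ minor. Hadamard's inequality for the corresponding minor of $(AA^\top)^{-1/2}A$ gives $\det AA^\top\geq\lambda(A)^{-m}$, and this suffices for small $\delta$.

(ii) We may assume that $\mu(A)^{n-m}\geq\frac12(\pi n/6)^{m/2}\|A\|^m$. The matrix $S=AA^\top/(n\|A\|^2)$ has trace at most $m$, and by \eqref{eq:BV} its determinant is at least $\frac14(\pi/6)^m$. Hence its eigenvalues are at least some $c=c(m)>0$, and $\lambda(A)\leq m/(cn)$. For large $n$ it remains to apply (i) and the second inequality in \eqref{eq:BV}.
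\end{proof}

\section{Application to distinct subset sums}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{t:plane}]
If the $a_k$ are collinear, then $nM+1\geq2^n$ and there is nothing to prove. So they are the columns of a matrix $A$ of rank $2$ with $\mu(A)\geq2$. Take $\delta\leq0.01$ smaller than the constant of Theorem \ref{t:main} for $m=2$, and suppose that the asserted inequality fails.

We estimate the determinant as is done in the theory of optimal designs \cite{kiefer_wolfowitz}. The matrix $P=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ has determinant $3$, and $z^\top Pz\leq2$ for $z\in[0,1]^2$. Put
\[S=\frac{P^{1/2}AA^\top P^{1/2}}{nM^2},\qquad\Gamma=\frac{\pi^2\det AA^\top}{4^{n+1}},\]
and let $\sigma$ be the least eigenvalue of $S$. Then
\[\trace S\leq2,\qquad
  \frac\Gamma{(1+\delta)^2}\leq\det S\leq\sigma(2-\sigma)\leq1,\qquad
  \lambda(A)\leq\frac2{n\sigma}\,.\]
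By \eqref{eq:BV} we have $\Gamma\geq\pi^2/64$. So $\sigma$ is bounded away from zero and $\lambda(A)=O(1/n)$. Proposition \ref{prop:Gauss} now gives $\Gamma\geq1-o(1)$. For large $n$ it follows that $\sigma(2-\sigma)\geq0.96$, whence $\sigma\geq4/5$ and $\lambda(A)\leq5/(2n)$. Thus Theorem \ref{t:main} applies with $q=2$ and gives $\Gamma>(1+\delta)^2$, a contradiction.
\end{proof}

\section{`Holes' and Gaussian mixtures}\label{sec:holes}

From now on $m$ is fixed, and we consider a sequence of triples $(n,q,A)$ with $2\leq q\leq\mu(A)$ and $\lambda(A)\to0$. In particular, $n\to\infty$. The symbol $o(1)$ refers to this sequence, with the auxiliary parameters $b$, $w$, $t$ introduced below held fixed. The constants in $O(\cdot)$ depend only on $m$.

\subsection{Normalisation}

Let $\cD=\{-\frac{q-1}2,-\frac{q-3}2,\ldots,\frac{q-1}2\}$. The uniform distribution on $\cD$ has variance $v=(q^2-1)/12$. The columns of $A$ are nonzero, since $\mu(A)\geq2$. Put
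\[N=(vAA^\top)^{-1/2},\qquad\alpha_k=Na_k,\qquad e_k=\frac{\alpha_k}{|\alpha_k|}\,,\qquad p_k=\frac{v|\alpha_k|^2}m\,.\]
Then
\begin{equation}\label{eq:normal}
  v\sum_k\alpha_k\alpha_k^\top=I,\qquad
  \sum_kp_k=1,\qquad
  12mp_k\leq q^2|\alpha_k|^2\leq16mp_k\leq16\lambda(A).
\end{equation}
We abbreviate $\sum_ku_k\alpha_k$ to $u\cdot\alpha$.

The lattice $N\Z^m$ contains $m$ independent vectors of length $o(1)$, so it has a basis of vectors of length $o(1)$. Let $Q$ be the half-open parallelepiped spanned by this basis. Since $q\leq\mu(A)$, the sets $Q+u\cdot\alpha$ with $u\in\cD^n$ are pairwise disjoint. Denote their union by $\Sigma$. Then
\begin{equation}\label{eq:volume}
  \vol\Sigma=q^n\vol Q=q^nv^{-m/2}(\det AA^\top)^{-1/2}.
\end{equation}
For $y\in Q+u\cdot\alpha$ we write $u(y)=u$ and call $u_1(y),\ldots,u_n(y)$ the \emph{`digits'} of $y$. If $y$ is uniformly distributed in $\Sigma$, its `digits' are independent and uniform in $\cD$. The points outside $\Sigma$ are called \emph{`holes'}.

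\subsection{Patterns}\label{sec:patterns}

Given shifts $g_1,\ldots,g_t\in\R^m$, consider the set of all $y$ such that $y+g_1,\ldots,y+g_t\in\Sigma$. Split this set according to the values of the vectors $u(y+g_s)-u(y+g_1)$, $s=2,\ldots,t$. The parts are called \emph{patterns}. On a pattern $C$ the numbers
\[r_l=\max_su_l(y+g_s)-\min_su_l(y+g_s),\qquad l=1,\ldots,n,\]
are constant. Put
\begin{equation}\label{eq:f_C}
  f_C=\sum_l\frac{(q-r_l)^2-1}{12}\,\alpha_l\alpha_l^\top.
\end{equation}
Then $0\preceq f_C\preceq I$ in the usual order on symmetric matrices.

By a \emph{test function} we mean a function on $\R^m$ which is bounded together with its derivatives up to order $3$. Let $Z$ denote a standard Gaussian vector in $\R^m$, and $\gamma_F$ the centred Gaussian density with covariance matrix $F$.

\begin{lemma}\label{l:mixture}
For every pattern $C$ there is $z_C\in\R^m$ such that for every test function $\varphi$
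\[\int_C\varphi=\vol C\cdot\Big(\E\,\varphi\big(z_C+f_C^{1/2}Z\big)+o(1)\Big).\]
The error term is uniform in the shifts and in $C$, and depends on $\varphi$ only through the bounds on its derivatives. One can take $z_C=0$ if $t=1$, $g_1=0$, and also if $t=2$, $g_1+g_2=0$.
\end{lemma}

\begin{proof}
For $y\in C$ let $\eta_l$ be the mean of the largest and the smallest of the numbers $u_l(y+g_s)$. Then $u(y+g_s)=\eta+\xi_s$, where the vectors $\xi_s$ depend only on $C$. All the vectors $\eta+\xi_s$ belong to $\cD^n$ exactly when each $\eta_l$ belongs to the centred progression with difference $1$ and $q-r_l$ terms. Hence $C$ is the disjoint union, over all such $\eta$, of the sets
\[Q_C+\eta\cdot\alpha,\qquad\text{where}\quad Q_C=\bigcap_s(Q+\xi_s\cdot\alpha-g_s).\]
Take any $z_C\in Q_C$. In the two special cases the vectors $\xi_s\cdot\alpha-g_s$ add up to zero, so $Q_C\subseteq Q$ by convexity, and we take $z_C=0$ instead.

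Thus a uniform point of $C$ differs by $o(1)$ from $z_C+\sum_l\eta_l\alpha_l$, where the $\eta_l$ are independent and uniform in their progressions. This sum has covariance $f_C$. Following Lindeberg \cite{lindeberg}, replace its terms one at a time by Gaussian vectors with the same covariances. By Taylor's formula the expectation of $\varphi$ changes by at most a constant depending on the third derivatives of $\varphi$ times $\sum_lq^3|\alpha_l|^3$. By \eqref{eq:normal} this is $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Gauss}]
Apply Lemma \ref{l:mixture} with $t=1$, $g_1=0$ and $\varphi=\gamma_{\varepsilon I}$ for a fixed $\varepsilon>0$. The only pattern is $\Sigma$, and we get
\[1\geq\vol\Sigma\cdot\big((2\pi(1+\varepsilon))^{-m/2}+o(1)\big).\]
As $\varepsilon$ is arbitrary, $\vol\Sigma\leq(2\pi)^{m/2}+o(1)$. By \eqref{eq:volume} this is the assertion.
\end{proof}

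Call our sequence \emph{extremal} if $\vol\Sigma\to(2\pi)^{m/2}$. For an extremal sequence Lemma \ref{l:mixture} gives, for every test function,
\begin{equation}\label{eq:profile}
  \int_\Sigma\varphi=\int\varphi\rho+o(1),\qquad\text{where}\quad\rho(y)=e^{-|y|^2/2}.
\end{equation}

\subsection{Pairs of `holes'}

\begin{lemma}\label{l:nondegenerate}
Assume \eqref{eq:condition}. There is an absolute constant $f_0>0$ such that for the two shifts $\pm g/2$ the patterns which fail to satisfy $f_C\succeq f_0I$ have total volume $o(1)$, uniformly in $g$.
\end{lemma}

\begin{proof}
Let $q\geq3$. At least $\lfloor q/3\rfloor\geq q/5$ elements $u$ of $\cD$ satisfy $|u|\leq q/6$. If $u_l(y+g/2)$ is one of them, then $q-r_l\geq q/3+1/2$, so that $(q-r_l)^2-1\geq(q^2-1)/9$. Therefore
\[9f_C\succeq\sum_{l:\ |u_l(y+g/2)|\leq q/6}v\alpha_l\alpha_l^\top.\]
If $y+g/2$ is uniform in $\Sigma$, the right-hand side has expectation at least $I/5$, and its entries have variance at most $m^2\sum_lp_l^2=o(1)$. By Chebyshev's inequality $f_C\succeq I/54$ outside a set of volume $o(1)$.

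Let $q=2$. Now $f_C$ is the sum of $v\alpha_l\alpha_l^\top$ over the support of the vector $\eta\in\{0,\pm\frac12\}^n$ from the proof of Lemma \ref{l:mixture}. If $f_C$ has an eigenvalue less than $f_0$, then $e^\top f_Ce<2f_0$ for some $e$ in a fixed finite $(f_0/2)$-net of the unit sphere. Fix such an $e$. The numbers $v\langle\alpha_l,e\rangle^2$ add up to $1$ and do not exceed $5/(2n)$. So the set $T$ of indices for which they are at least $1/(100n)$ has at least $0.396n$ elements. The support of $\eta$ meets $T$ in at most $200f_0n$ indices. The number of such $\eta$ is at most
\[3^{0.604n}\sum_{j\leq200f_0n}\binom nj2^j.\]
Since $3^{0.604}<1.95$, this is at most $1.99^n$ for large $n$, provided $f_0$ is small enough. All the points $y$ with a given $\eta$ lie in $Q+\eta\cdot\alpha$, a set of volume $O(2^{-n})$. The assertion follows.
\end{proof}

For $0<w<1$ let $Y=wZ$. Its density is $\chi=\gamma_{w^2I}$.

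\begin{lemma}\label{l:two_holes}
Let the sequence be extremal and satisfy \eqref{eq:condition}. Let $0<b<1$ and $w\leq b^4$. Let $e$ be a unit vector, and let $\tau_1,\tau_2\in[-w^2,w^2]$ be such that $|\tau_1-\tau_2|$ exceeds a fixed positive number. Put $Y_i=Y+(b+\tau_i)e$. Then, uniformly in $e$, $\tau_1$, $\tau_2$,
\[\P(Y_1\notin\Sigma)=\frac{b^2}2+O(b^4)+o(1),\qquad
  \P(Y_1\notin\Sigma,\ Y_2\notin\Sigma)=O(b^4)+o(1).\]
\end{lemma}

\begin{proof}
The first relation follows from \eqref{eq:profile}, since $\E\rho(Y_1)=\rho(be)+O(w)$.

Put $g=(\tau_2-\tau_1)e$, and let $E$ be the set of all $y$ with $y\pm g/2\in\Sigma$. Define
\[\Phi=\sum_{C:\ f_C\succeq f_0I}\vol C\cdot\gamma_{f_C},\]
where $C$ runs through the patterns for the shifts $\pm g/2$. This function has Lipschitz constant $O(1)$. By Lemmas \ref{l:mixture} and \ref{l:nondegenerate} we have $\int_E\varphi=\int\varphi\Phi+o(1)$ for test functions $\varphi$. Integrate the inequalities
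\[\one_\Sigma(y-g/2)+\one_\Sigma(y+g/2)-1\leq\one_E(y)\leq\one_\Sigma(y+g/2)\]
against translates of $\gamma_{\varepsilon I}$ with an arbitrarily small fixed $\varepsilon$. As $\Phi$ and $\rho$ are uniformly Lipschitz, we obtain, uniformly in $y$,
\begin{equation}\label{eq:sandwich}
  \rho(y-g/2)+\rho(y+g/2)-1-o(1)\leq\Phi(y)\leq\rho(y+g/2)+o(1).
\end{equation}

On the line spanned by $e$ we can write
\[\Phi(xe)=\sum_C\theta_C\exp(-\kappa_Cx^2/2),\qquad\theta_C\geq0,\quad1\leq\kappa_C\leq f_0^{-1}.\]
By \eqref{eq:sandwich} we have $\sum_C\theta_C=\Phi(0)\leq1+o(1)$ and
\begin{align*}
  \frac{|g|^2}8\sum_C\theta_C\kappa_C\geq\Phi(0)-\Phi(g/2)
  &\geq2\rho(g/2)-1-\rho(g)-o(1)\\
  &\geq\frac{|g|^2}4-\frac{|g|^4}8-o(1).
\end{align*}
Thus $\sum_C\theta_C\kappa_C\geq2-|g|^2-o(1)$. Since $\exp(-x)\leq1-x+x^2/2$ for $x\geq0$, and $|g|\leq2w^2$, it follows that
\[\Phi(be)\leq1-b^2+O(b^4)+o(1).\]
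By inclusion and exclusion the probability that both $Y_1$ and $Y_2$ are `holes' equals
\[1-2\rho(be)+\Phi(be)+O(w)+o(1).\]
As $2\rho(be)\geq2-b^2$, this is at most $O(b^4)+o(1)$.
\end{proof}

\section{`Digits' along long progressions}\label{sec:digits}

In a tiling of the plane by translates of a square, the squares are arranged in rows or in columns. This is the planar case of a theorem of O.-H.\,Keller \cite{keller}. In this section we prove an averaged version of it which tolerates `holes'. It holds over a number of steps that tends to infinity, even though the `holes' have positive density.

\subsection{`Blocks' and summation by parts}

For $y\in\Sigma$ put $X_k(y)=\omega^{u_k(y)+(q-1)/2}$, where $\omega=\exp(2\pi i/q)$. For a `hole' $y$ put $X_k(y)=0$.

Let $K$ be a set of indices and let $y\in\R^m$. Changing the `digits' with indices in $K$ keeps a point in $\Sigma$. Therefore the set
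\[\{j\in\Z^K\mid y+j\cdot\alpha\in\Sigma\}\]
is a disjoint union of \emph{`blocks'} $\prod_{k\in K}\{s_k,\ldots,s_k+q-1\}$, and on such a `block' we have $X_k(y+j\cdot\alpha)=\omega^{j_k-s_k}$ for $k\in K$.

By a \emph{lag} for the index $k$ we mean a positive multiple $M$ of $q$ such that $M|\alpha_k|\leq w^2$. Given a lag, put $d_j=\omega^{-j}$ for $1\leq j\leq M$, and $d_j=0$ for all other integers $j$. Put $c_j=d_j-d_{j+1}$. These coefficients vanish outside $[0,M]$ and add up to zero. Their sum over any interval is at most $2$ in absolute value, and
\begin{equation}\label{eq:block_sum}
  \sum_{j=s}^{s+q-1}c_j=
  \begin{cases}
    -\omega^{-s}&\text{if }s\leq0<s+q,\\
    \phantom{-}\omega^{M-s}&\text{if }s\leq M<s+q,\\
    \phantom{-}0&\text{otherwise.}
  \end{cases}
\end{equation}
Moreover, by \eqref{eq:normal},
\begin{equation}\label{eq:l1}
  \sum_j|c_j|\leq2+2\pi M/q=O(p_k^{-1/2}).
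\end{equation}

Suppose a lag $M_k$ is chosen for each $k\in K$. For $j\in\Z^K$ let $c_j$ be the product of the corresponding one-dimensional coefficients. Define
\[L_KF(y)=\sum_{j\in\Z^K}c_jF(y+j\cdot\alpha),\qquad G_K=L_K\one_\Sigma.\]
Summing over each `block' by means of \eqref{eq:block_sum}, we find that
\begin{equation}\label{eq:G}
  G_K=\Big(\prod_{k\in K}\Delta_k\Big)\prod_{k\in K}X_k,\qquad
  \text{where}\quad\Delta_kF(y)=F(y+M_k\alpha_k)-F(y).
\end{equation}
In particular, $|G_K|\leq2^{|K|}$. Below, a \emph{box} is a product of intervals of integers.

\begin{lemma}\label{l:box_sums}
For every $y$ and every box $J\subseteq\prod_{k\in K}[0,M_k]$
\[\Big|\sum_{j\in J}c_j\one_\Sigma(y+j\cdot\alpha)\Big|\leq4^{|K|}.\]
\end{lemma}

\begin{proof}
The contribution of a `block' is a product of $|K|$ one-dimensional sums, each at most $2$ in absolute value. If some side of the `block' contains neither endpoint of the corresponding side of $J$, then that factor is an empty sum or vanishes by \eqref{eq:block_sum}. So only the `blocks' containing a vertex of $J$ contribute. Being disjoint, they are at most $2^{|K|}$ in number.
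\end{proof}

Let $\tilde\chi=\gamma_{2w^2I}$. Note that $\chi=O(\tilde\chi)$.

\begin{lemma}\label{l:Abel}
Let $k_1,\ldots,k_\ell$, $\ell\leq4$, be indices, not necessarily distinct, with lags $M_1,\ldots,M_\ell$. Let $a(j)$ be complex numbers indexed by the box $\prod_i[0,M_i]$, whose sum over any sub-box is at most $B$ in absolute value. Then
\[\sum_ja(j)\,\chi\Big(y+\sum_ij_i\alpha_{k_i}\Big)=\chi(y)\sum_ja(j)+O\big(Bw\tilde\chi(y)\big).\]
\end{lemma}

\begin{proof}
Denote the weight on the left by $W(j)$. For $T\subseteq\{1,\ldots,\ell\}$ let $\partial_T$ be the mixed forward difference with unit steps in the variables from $T$. Then
\[W(j)=W(0)+\sum_{T\neq\varnothing}\ \sum_s\partial_TW(s),\]
where $0\leq s_i<j_i$ for $i\in T$, and $s_i=0$ for $i\notin T$. Multiply by $a(j)$ and sum over $j$. The coefficient of each $\partial_TW(s)$ is then a sum of $a(j)$ over a box.

Within distance $4w^2$ of $y$ the derivatives of $\chi$ of order $|T|$ are $O(w^{-|T|}\tilde\chi(y))$. So the contribution of $T$ is
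\[O\Big(Bw^{-|T|}\tilde\chi(y)\prod_{i\in T}M_i|\alpha_{k_i}|\Big)=O\big(Bw^{|T|}\tilde\chi(y)\big).\qedhere\]
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:Keller}
Let the sequence be extremal, and let $\ell\in\{1,2\}$. Let $K$ run through the ordered $\ell$-tuples of distinct indices, each equipped with an arbitrary choice of lags, and put $p_K=\prod_{k\in K}p_k$. Then
\[\sum_Kp_K\,\E|G_K(Y)|^2=O(w)+o(1).\]
\end{proposition}

\begin{proof}
Let $h=1-\one_\Sigma$. Since $L_K$ annihilates constants, $L_Kh=-G_K$. By Lemma \ref{l:box_sums} the numbers $c_jh(y+j\cdot\alpha)$ have bounded sums over boxes. So Lemma \ref{l:Abel} gives
\[L_K(\chi h)=-\chi G_K+O(w\tilde\chi).\]
Multiply by $p_K\overline{G_K}$, integrate, and sum over $K$. We get
\[\sum_Kp_K\int\chi|G_K|^2=-\int\chi h\,\overline U+O(w),\qquad U=\sum_Kp_KL_K^*G_K,\]
where $L_K^*F(y)=\sum_j\overline{c_j}\,F(y-j\cdot\alpha)$. By \eqref{eq:profile} we have $\int\chi h=O(w^2)+o(1)$. In view of the Cauchy--Schwarz inequality it remains to show that $\int\chi|U|^2=O(1)$.

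Take two tuples $K$, $K'$ with coefficients $c_j$, $c'_{j'}$. Expand both adjoint operators, and in the term with indices $j$, $j'$ translate the variable of integration by $j\cdot\alpha+j'\cdot\alpha$. This gives
\begin{multline}\label{eq:cross}
  \int\chi\,L_K^*G_K\,\overline{L_{K'}^*G_{K'}}\\
  =\int\sum_{j,j'}c'_{j'}G_K(y+j'\cdot\alpha)\ \overline{c_jG_{K'}(y+j\cdot\alpha)}\ \chi(y+j\cdot\alpha+j'\cdot\alpha)\,dy.
\end{multline}
Consider the sum of $c'_{j'}G_K(y+j'\cdot\alpha)$ over a box of indices $j'$. Substitute $G_K=L_K\one_\Sigma$ and fix the coordinates $j'_k$ with $k\in K\cap K'$. The remaining sum is bounded by Lemma \ref{l:box_sums} applied to $K\cup K'$. Summing over the fixed coordinates with the help of \eqref{eq:l1}, we obtain the bound $O\big(\prod_{k\in K\cap K'}p_k^{-1/2}\big)$. The same bound holds for the sum of $c_jG_{K'}(y+j\cdot\alpha)$ over a box of indices $j$.

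By Lemma \ref{l:Abel} the integrand on the right of \eqref{eq:cross} is therefore $O\big(\tilde\chi(y)\prod_{k\in K\cap K'}p_k^{-1}\big)$. Hence
\[\int\chi|U|^2=O\Big(\sum_{K,K'}\ \prod_{k\in K\cup K'}p_k\Big).\]
There are boundedly many ways in which entries of $K$ can coincide with entries of $K'$, and each of them contributes at most $1$ to the last sum.
\end{proof}

\section{Progressions without `holes'}\label{sec:proof}

\subsection{A lemma on almost antisymmetric relations}

Proposition \ref{prop:Keller} will show that for most pairs $k$, $l$ either a move along $\alpha_k$ almost preserves the $l$-th `digit', or a move along $\alpha_l$ almost preserves the $k$-th one. For $m\geq2$ the vectors $\alpha_l$ whose `digits' are preserved along $\alpha_k$ need not span $\R^m$. The next lemma shows that for most $k$ they still provide enough freedom in the direction of $\alpha_k$ itself. We write $p(V)=\sum_{k\in V}p_k$.

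\begin{lemma}\label{l:relation}
Let $b>0$ be small enough in terms of $m$. Let $\to$ be any binary relation on $\{1,\ldots,n\}$. Put
\[\zeta=\sum_{k,l:\ k\to l,\ l\to k}p_kp_l,\qquad
  R_k=b^{18}I+\sum_{l:\ k\not\to l}p_le_le_l^\top.\]
Let $V$ be the set of all $k$ with $e_k^\top R_k^{-1}e_k>1/b$. Then $p(V)=O\big((\sqrt b+\zeta)^{1/2}\big)$.
\end{lemma}

\begin{proof}
For $k\in V$ put $x_k=R_k^{-1}e_k/(e_k^\top R_k^{-1}e_k)$. Then $\langle x_k,e_k\rangle=1$ and $x_k^\top R_kx_k<b$. Say that $k$ \emph{dominates} $l$ if $\langle x_k,e_l\rangle^2\leq\sqrt b$. By Markov's inequality the indices $l$ with $k\not\to l$ which are not dominated by $k$ have total weight at most $\sqrt b$. Hence the pairs $(k,l)\in V^2$ in which neither index dominates the other have total weight at most $\vartheta=2\sqrt b+\zeta$.

Consequently, every $W\subseteq V$ with $p(W)^2\geq3\vartheta$ contains an index dominating a subset of $W$ of weight at least $p(W)/3$. Put $r=36m+1$ and suppose that $p(V)\geq3^r\sqrt\vartheta$. Iterating, as in the usual construction of a transitive subtournament, we find $k_1,\ldots,k_r\in V$ such that $k_i$ dominates $k_j$ whenever $i<j$. Put
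\[B_i=b^{18}I+\sum_{j>i}e_{k_j}e_{k_j}^\top,\qquad i=0,\ldots,r.\]
For $i\geq1$ we have $x_{k_i}^\top B_ix_{k_i}\leq b+(r-1)\sqrt b\leq r\sqrt b$. By the Cauchy--Schwarz inequality
\[\frac{\det B_{i-1}}{\det B_i}=1+e_{k_i}^\top B_i^{-1}e_{k_i}\geq\frac1{r\sqrt b}\,.\]
Therefore
\[(r+1)^m\geq\det B_0\geq b^{18m}(r\sqrt b)^{-r}=r^{-r}b^{-1/2},\]
which is false for small $b$. So $p(V)<3^r\sqrt\vartheta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Suppose the theorem fails for every $\delta>0$. By \eqref{eq:volume} and Proposition \ref{prop:Gauss} there is then an extremal sequence satisfying \eqref{eq:condition}. Let $C_0\geq1$ be an admissible implied constant in the second estimate of Lemma \ref{l:two_holes}. Fix $b>0$, small enough in terms of $m$, and put
\[w=b^9,\qquad t=\Big\lfloor\frac1{3C_0b^2}\Big\rfloor.\]
Let $M_k$ be the largest multiple of $q$ with $tM_k|\alpha_k|\leq w^2$, and put $g_k=M_k\alpha_k$. By \eqref{eq:normal} we have $|g_k|=w^2/t-o(1)$ uniformly in $k$. In particular, far enough along the sequence, $sM_k$ is a lag for $k$ whenever $1\leq s<t$. Define
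\[E_k=\{y\in\R^m\mid y+sg_k\in\Sigma\ \text{ for }s=0,\ldots,t-1\}.\]
We shall estimate from both sides the quantity
\[\Pi=\sum_kp_k\,\frac{\P(Y+be_k\in E_k)+\P(Y-be_k\in E_k)}2\,.\]

\paragraph{Upper bound for $\Pi$.}

Apply Lemma \ref{l:two_holes} with $e=\pm e_k$. Each of the points $Y\pm be_k+sg_k$ is a `hole' with probability at least $b^2/3-o(1)$. For a fixed sign, any two of them are both `holes' with probability at most $C_0b^4+o(1)$. By Bonferroni's inequality
\begin{equation}\label{eq:upper}
  1-\Pi\geq\frac{tb^2}3-\frac{C_0t^2b^4}2-o(1)\geq\frac{tb^2}6-o(1)\geq\frac1{36C_0}-o(1).
\end{equation}

\paragraph{Which `digits' move.}

Put $\nu=\lfloor bq/4\rfloor$. For $y\in\Sigma$ call an index $l$ \emph{marginal} if $u_l(y)$ is among the $\nu$ smallest or the $\nu$ largest elements of $\cD$. For uniform $y\in\Sigma$ the total weight of the marginal indices has mean at most $b/2$ and variance $o(1)$. So it is at most $b$ outside a set of volume $o(1)$.

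For each $y$ define a relation as follows. We write $k\to l$ if $y$ is a `hole', or $l$ is marginal, or
\begin{equation}\label{eq:moves}
  |X_l(y+sg_k)-X_l(y)|>b\quad\text{for some }s\in\{1,\ldots,t-1\}.
\end{equation}
Let $\zeta(y)$, $R_k(y)$, $V(y)$ be as in Lemma \ref{l:relation}. We claim that
\begin{equation}\label{eq:zeta}
  \E\,\zeta(Y)=O(b)+o(1).
\end{equation}

Fix $s,s'\in\{1,\ldots,t-1\}$. For $k\neq l$ use the lags $sM_k$ and $s'M_l$, and write $y'=y+sg_k$, $y''=y+s'g_l$. By \eqref{eq:G}, $G_{(k,l)}(y)$ is the alternating sum of the values of $X_kX_l$ at the points $y$, $y'$, $y''$, $y'+y''-y$. In this sum replace the values of $X_k$ at $y'$ and $y'+y''-y$ by those at $y$ and $y''$ respectively. Likewise, replace the values of $X_l$ at $y''$ and $y'+y''-y$ by those at $y$ and $y'$. The sum becomes a product, and we get
\begin{multline*}
  |X_k(y'')-X_k(y)|\cdot|X_l(y')-X_l(y)|\\
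  \leq|G_{(k,l)}(y)|+|G_{(k)}(y)|+|G_{(k)}(y'')|+|G_{(l)}(y)|+|G_{(l)}(y')|.
\end{multline*}
A translation by a vector of length at most $w^2$ changes the law of $Y$ by $O(w)$ in total variation. So, by Proposition \ref{prop:Keller}, the square of the left-hand side, averaged over $y=Y$ and summed with the weights $p_kp_l$, is $O(w)+o(1)$.

Now apply Markov's inequality and sum over $s$, $s'$. The pairs $k\neq l$ for which \eqref{eq:moves} holds in both directions have expected total weight
\[O(t^2wb^{-4})+o(1)=O(b)+o(1).\]
The diagonal $k=l$ contributes $o(1)$ to $\E\,\zeta(Y)$. The marginal indices contribute at most $2b+o(1)$, since the density of $Y$ is fixed and bounded. The event $Y\notin\Sigma$ contributes $O(w^2)+o(1)$. This proves \eqref{eq:zeta}. By Lemma \ref{l:relation} and Jensen's inequality,
\begin{equation}\label{eq:V}
  \E\,p(V(Y))=O(b^{1/4})+o(1).
\end{equation}

\paragraph{Lower bound for $\Pi$.}

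Split $E_k$ into the patterns for the shifts $0,g_k,\ldots,(t-1)g_k$. For a pattern $C$ put $F_C=f_C+w^2I$, and call $C$ \emph{good} if $e_k^\top F_C^{-1}e_k\leq2/b$.

Let $y\in C$ and $k\not\to l$. For an integer $j$ the number $|\omega^j-1|$ is at least $4/q$ times the distance from $j$ to $q\Z$. Hence each difference $u_l(y+sg_k)-u_l(y)$ is within $\nu$ of a multiple of $q$. As $l$ is not marginal, this multiple is zero. Thus $r_l\leq2\nu$, and so
\[(q-r_l)^2-1\geq(q^2-1)/2.\]
Indeed, this is clear if $\nu=0$; otherwise $q\geq4/b$ and $r_l\leq bq/2$. Since $w^2=b^{18}$, formula \eqref{eq:f_C} now gives $F_C\succeq R_k(y)/2$. Therefore $C$ is good whenever $k\notin V(y)$.

By \eqref{eq:profile} we have $\P(Y\notin E_k)=O(tw^2)+o(1)$. Combining this with \eqref{eq:V}, we get
\begin{equation}\label{eq:good}
  \sum_kp_k\,\P(Y\text{ lies in a good pattern of }E_k)\geq1-O(b^{1/4})-o(1).
\end{equation}

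By Lemma \ref{l:mixture}, uniformly in $x\in\R^m$,
\[\P(Y+x\in C)=\vol C\cdot\big(\gamma_{F_C}(z_C-x)+o(1)\big).\]
For every positive definite $F$ the inequality of arithmetic and geometric means gives
\[\frac{\gamma_F(z-x)+\gamma_F(z+x)}2\geq\exp\Big(-\frac{x^\top F^{-1}x}2\Big)\gamma_F(z).\]
If $F=F_C$ with $C$ good, and $x=be_k$, the exponential factor is at least $\exp(-b)$. The patterns of $E_k$ have total volume $O(1)$, so the error terms add up to $o(1)$. Summing over the good patterns and using \eqref{eq:good}, we obtain
\[\Pi\geq\exp(-b)\big(1-O(b^{1/4})\big)-o(1)=1-O(b^{1/4})-o(1).\]
The implied constant and $C_0$ depend only on $m$. For $b$ small enough this contradicts \eqref{eq:upper}, and the proof of Theorem \ref{t:main} is complete.\qed

\section{Limits of the method}\label{sec:limits}

Our results improve constant factors only. We have not computed $\delta$, and the value implicit in the proof is very small. We do not know whether $n^{m/2}$ is the true order of growth in \eqref{eq:Minkowski}. The argument gives no information on this, because the lower bound in \eqref{eq:sandwich} is useful only when the density of $\Sigma$ near the origin is close to $1$.

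We also fall short of extending Theorem \ref{t:plane} to dimensions $m\geq3$. There $\lambda(A)\geq3/n$, so \eqref{eq:condition} requires $q\geq3$. This condition enters only through Lemma \ref{l:nondegenerate}. For $q=2$ one has to exclude that two points at a prescribed small distance have, with non-negligible probability, opposite `digits' on almost all the columns lying outside some hyperplane. Our counting argument does this only when those columns form a large enough share of all the columns. Any proof of Lemma \ref{l:nondegenerate} without \eqref{eq:condition} would remove that condition from Theorem \ref{t:main}.

\end{document}
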